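\documentclass[11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\renewcommand{\P}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\fC}{\mathfrak C}
\newcommand{\RV}{\mathcal{RV}}
\newcommand{\MRV}{\mathcal{MRV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ri}{\operatorname{ri}}

\title{Random linear functions of regularly varying vectors:\\ exact tail rates on polyhedral sets and sharp moment conditions}
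\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a heavy-tailed random vector and $A$ an independent random matrix. The multivariate Breiman theorem of Das, Fasen-Hartmann and Kl\"uppelberg gives the order of $\P(AZ\in tC)$ when a limit measure charges $C$. This can fail for events as simple as ``exactly one component exceeds $t$''. For a class of vectors with regularly varying densities and possibly dependent components, we find the exact asymptotics for real random matrices and every polyhedral set bounded away from the origin. The exponent is a tail index plus the codimension of a face, and the moment condition on $A$ has the optimal order. For the cones of the original theorem we also give a necessary and sufficient condition, which requires power bounds on the joint tails but no density.
\end{abstract}

\section{Introduction}

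The linear model $X=AZ$ describes how heavy-tailed risks $Z\in[0,\infty)^d$ reach $q$ portfolios through a random $q\times d$ matrix $A$, independent of $Z$. This paper is concerned with the decay of $\P(X\in tC)$ as $t\to\infty$.

For $q=d=1$ and $A\ge0$ the answer is Breiman's Theorem \citep{Br,CS}. If the tail of $Z$ is regularly varying with index $-\alpha$ and $\bE[A^{\alpha+\delta}]<\infty$ for some $\delta>0$, then $\P(AZ>t)\sim\bE[A^\alpha]\P(Z>t)$. \citet{BDM} extended this to vectors. \citet{JD} treated sets in which all components are large, for a class of invertible matrices. \citet{DFK} covered non-negative matrices of any shape and sets $C$ in which at least $k$ components are large. For iid Pareto($\alpha$) components, their main theorem reads
\begin{equation}\label{eq:old}
\P(AZ\in tC)=(\overline\mu(C)+o(1))\,t^{-i\alpha},
\end{equation}
where $i$ is the least number of columns of $A$ that can reach $k$ rows. Its moment condition is only sufficient, and it identifies the order of decay only if $\overline\mu(C)>0$. Their Propositions 3.9 and 3.10 handle certain null sets of $\overline\mu$, again with an exponent that is a multiple of $\alpha$.

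A small example shows that other rates occur. Let $Z_1,Z_2$ be iid Pareto($\alpha$) and $X=(Z_1,Z_2,Z_1+Z_2)$. Then
\begin{equation}\label{eq:toy}
\P(\text{exactly one component of $X$ exceeds }t)\asymp
\begin{cases}t^{-2\alpha},&\alpha<1,\\ t^{-2}\log t,&\alpha=1,\\ t^{-\alpha-1},&\alpha>1,\end{cases}
\end{equation}
whereas \eqref{eq:old} only gives $o(t^{-\alpha})$. For $\alpha>1$, one risk falls within a bounded distance of $t$, and the other, of ordinary size, carries the sum over the threshold.

We find the rate for every polyhedral set and allow entries of either sign in $A$. For iid Pareto components and convex $C$, our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:new}
\P(AZ\in tC)\sim\bE[c(A)]\,t^{-\beta}(\log t)^m,\qquad
\beta=\operatorname*{ess\,inf}\ \min_S\big(\alpha|S|+\operatorname{codim}B_S\big).
\end{equation}
Here $B$ is the closure of $A^{-1}(C)$, which is discarded if it has no interior. The set $S$ runs over the supports of the points of $B$, and $\operatorname{codim}B_S$ is the codimension of $B\cap\R^S$ in $\R^S$. The integer $m+1$ is the largest number of nested minimizers, and $\bE[c(A)]$ is always positive. The theorem also permits dependent components, unequal tail indices and slowly varying factors.

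Its hypothesis on $A$ is expressed through a geometric quantity $\tau_\beta(A)$. Under a mild non-degeneracy assumption, one moment of $\tau_\beta(A)$ of order above $\beta$ is sufficient. If the density of $Z$ does not degenerate at the boundary of the orthant, all moments of order below $\beta$ are necessary.

The price is an assumption on the density of $Z$. Remark~\ref{rem:local} shows that the tails alone cannot determine the new exponents. Two further results need no density. Proposition~\ref{prop:cones} removes the sign, positivity and rate-separation assumptions from the theorem of \citet{DFK}. Theorem~\ref{thm:iff} replaces its moment condition by a necessary and sufficient one, for a class of vectors containing all their examples.

{\it Further related literature:} Weaker conditions in Breiman's Theorem are studied by \citet{DZ}, \citet{FM} and \citet{DM}, and for randomly weighted sums by \citet{Gao}. Sums of vectors that are regularly varying on subcones are treated by \citet{DF}. The rates in \eqref{eq:toy} are familiar from second-order expansions of convolution tails; see \citet{OW}. \citet{Ba} approximates integrals over remote sets and finds logarithmic factors in heavy-tailed examples. A minimum over co-ordinate sections of a cone also governs the posterior tail indices in \citet{Post}, where it is noted that nested minimizers can produce a logarithm. Splitting an integral according to nested scales and counting powers goes back to \citet{We} and \citet{He}. We use this idea with estimates that are uniform over polyhedra, which is what allows us to integrate over $A$.

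Section~\ref{sec:mrv} introduces the assumptions on $Z$. Section~\ref{sec:Br} contains the theorems and their proofs. Section~\ref{sec:net} applies them to patterns of distress in bipartite networks, and Section~\ref{sec:con} records what remains open.

\subsection{Notations}

Vector operations act component-wise. The letters $K$ and $c$ denote large and small positive constants, which may change from line to line.
\[
\begin{array}{ll}
\|\cdot\|,\ d(\cdot,\cdot)&\text{The sup-norm (or its operator norm) and the induced distance.}\\[1mm]
z^{(1)}\ge\dots\ge z^{(d)}&\text{The ordered components of $z\in\R_+^d$; we put $z^{(d+1)}=0$.}\\[1mm]
\E_d^{(i)}&\{z\in\R_+^d:z^{(i)}>0\}.\\[1mm]
S,\ T,\ \one_S&\text{A subset of $[d]=\{1,\dots,d\}$, its complement, its indicator vector.}\\[1mm]
(x,y)&\text{The vector with components $x\in\R^S$ and $y\in\R^T$.}\\[1mm]
a^{-1}(C)&\{z\in\R_+^d:az\in C\}\text{ for a deterministic matrix $a$.}\\[1mm]
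\ri&\text{Relative interior.}\\[1mm]
\RV_\rho&\text{The regularly varying functions with index $\rho$; see \citet{BGT}.}\\[1mm]
\xi(z),\ \lambda&\xi(z)=\log(\one+z)\text{ and }\lambda=\log(1+t).
\end{array}
\]
Volume on an affine space is Euclidean. In dimension zero it is counting measure.

\section{Multivariate regular variation of tails and densities}\label{sec:mrv}

Let $F_0\subset\R_+^d$ be a closed cone. Convergence in $\M(\R_+^d\setminus F_0)$ concerns measures that are finite on sets bounded away from $F_0$. It means convergence of the integrals of all bounded continuous functions whose support is bounded away from $F_0$; see \citet{LRR}. We write $Z\in\MRV(\alpha,\mu,\R_+^d\setminus F_0)$ if $\P(d(Z,F_0)>t)\in\RV_{-\alpha}$ and $\P(Z\in t\,\cdot)/\P(d(Z,F_0)>t)\to\mu$ in this sense.

\subsection{Regular variation of a density along co-ordinate subspaces}

Fix numbers $\alpha_S>0$ for the non-empty sets $S\subset[d]$, and put $\alpha_\emptyset=0$. One should think of $\alpha_S$ as the tail index of the event that the components in $S$ are large and the others are of ordinary size. Define
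\[
\gamma_S=\alpha_S+|S|,\qquad \Gamma(\xi)=\int_0^\infty\gamma_{\{j:\xi_j>s\}}\,ds\quad(\xi\in\R_+^d),\qquad \nu(dz)=e^{-\Gamma(\xi(z))}dz .
\]
The function $\Gamma$ is continuous and piecewise linear, hence Lipschitz. For nested sets $S_r$ and $\sigma_r\ge0$ we have $\Gamma(\sum\sigma_r\one_{S_r})=\sum\sigma_r\gamma_{S_r}$. The boxes $Q_n=\{z:n\le\xi(z)<n+\one\}$, $n\in\N_0^d$, partition $\R_+^d$ and satisfy
\begin{equation}\label{eq:box}
\nu(Q_n)\le K\exp\Big(-\int_0^\infty\alpha_{\{j:n_j>s\}}ds\Big)\le Ke^{-c\|n\|}.
\end{equation}

Call $L:\R_+^d\to(0,\infty)$ \emph{slow} if $\log L$ is Lipschitz and, for each $j$, the ratio $L(\xi+h\one_{\{j\}})/L(\xi)$ tends to $1$ as $\xi_j\to\infty$, uniformly in $h\in[0,1]$ and in the other co-ordinates. Changing one co-ordinate at a time gives the Potter bound
\begin{equation}\label{eq:potter}
L(\xi')\le K_\eps e^{\eps\|\xi-\xi'\|}L(\xi),\qquad \eps>0 .
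\end{equation}

\begin{definition}\label{def:lrv}
A random vector $Z\in\R_+^d$ with density $f$ is \emph{locally regularly varying} with indices $(\alpha_S)$ if, for some slow $L$ and $g(z)=e^{-\Gamma(\xi(z))}L(\xi(z))$, the following hold.
\begin{enumerate}[(D1)]
\item $f\le Kg$ on $\R_+^d$, and $f\ge cg$ on $[z_0,\infty)^d$ for some $z_0\ge0$.
\item For each $S\ne\emptyset$ there is a positive continuous function $h_S$ on $(0,\infty)^S$, homogeneous of degree $-\gamma_S$ and with $h_S(\one)=1$, such that, locally uniformly in $x$,
\[
\frac{f(tx,y)-h_S(x)f(t\one,y)}{g(t\one,y)}\to0\qquad\text{as }\frac{t}{1+\|y\|}\to\infty .
\]
\end{enumerate}
\end{definition}

For $S=[d]$, (D2) is regular variation of a density in the sense of \citet{HR}.

\begin{example}\label{ex:class}
\begin{enumerate}[(i)]
\item Independent components with bounded densities $f_j\in\RV_{-\alpha_j-1}$, $\alpha_j>0$, qualify by the representation and uniform convergence theorems. Here $\alpha_S=\sum_{j\in S}\alpha_j$ and $h_S(x)=\prod_{j\in S}x_j^{-\alpha_j-1}$. If each $z^{\alpha_j+1}f_j(z)$ has a positive finite limit, we may take $L\equiv1$. We call this the \emph{Pareto-type case}.
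\item The multivariate Pareto density, proportional to $(1+\sum_jz_j)^{-\alpha-d}$, qualifies with $\gamma_S=\alpha+d$ for all $S\ne\emptyset$.
\item With unit scale parameters, the dependent vector of \citet[Example 4.5]{DFK} has the density
\[
f(z)=\Big(1-\prod_{j=1}^3(1-2z_j^{-\alpha})\Big)\prod_{j=1}^3\alpha z_j^{-\alpha-1},\qquad z\ge\one .
\]
The first factor is at most $6(\min_jz_j)^{-\alpha}$, and is equivalent to $2\sum_jz_j^{-\alpha}$ as $\min_jz_j\to\infty$. Its values at $(tx,y)$ and $(t\one,y)$ differ by $O(t^{-\alpha})$. Hence (D1) and (D2) hold with $L\equiv1$, $\alpha_S=\alpha|S|$ for $|S|\le2$, and $\alpha_{[3]}=4\alpha$.
\end{enumerate}
\end{example}

A \emph{chain} is a sequence $\cS=(S_0\subsetneq\dots\subsetneq S_m)$ of non-empty subsets of $[d]$. Let $\Delta_\cS$ be the convex hull of the vectors $\one_{S_r}$, and put
\[
\ell_\cS(\lambda)=\int_{\sigma\ge0,\ \sigma_0+\dots+\sigma_m=\lambda}L\Big(\sum_r\sigma_r\one_{S_r}\Big)\,d\sigma_1\cdots d\sigma_m .
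\]
For $m=0$ this is $L(\lambda\one_{S_0})$, and for $L\equiv1$ it is $\lambda^m/m!$. For a family $\fC$ of chains, write $\ell_\fC=\sum_{\cS\in\fC}\ell_\cS$ and $\Delta_\fC=\bigcup_{\cS\in\fC}\Delta_\cS$.

\begin{lemma}\label{lem:chain}
\begin{enumerate}[(a)]
\item $\ell_\cS(\lambda+h)\sim\ell_\cS(\lambda)$ as $\lambda\to\infty$, locally uniformly in $h$.
\item For each $M$, the region $\sigma_0\le M$ contributes $o(\ell_\cS(\lambda))$ to $\ell_\cS(\lambda)$. If $m\ge1$ and $\cS'=(S_1,\dots,S_m)$, then $\ell_{\cS'}=o(\ell_\cS)$.
\item $\sum_{n\in\N_0^d}L(n)e^{-\eps d(n,\lambda\Delta_\fC)}\le K_\eps\ell_\fC(\lambda)$ for $\eps>0$ and $\lambda\ge\log2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (a) and (b) by induction on $m$; they are clear for $m=0$. The variable $\sigma_0$ affects only the co-ordinates in $S_0$, and these equal $\lambda$. A bounded change of $\sigma_0$ alone therefore multiplies the integrand by $1+o(1)$, uniformly. So the region $\sigma_0\le M$ contributes
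\[
(1+o(1))\int_0^M\ell_{\cS'}(\lambda-\sigma_0)\,d\sigma_0\sim M\ell_{\cS'}(\lambda).
\]
As $M$ is arbitrary, (b) follows. For bounded $h\ge0$, the region $\sigma_0>h$ contributes $(1+o(1))\ell_\cS(\lambda)$ to $\ell_\cS(\lambda+h)$. The rest is negligible by (b), which proves (a).

For (c) it suffices to treat one chain. A unit ball centred in $\lambda\Delta_\cS$ meets this simplex in volume at least $c$. Hence $e^{-\eps d(n,\lambda\Delta_\cS)}\le K_\eps\int_{\lambda\Delta_\cS}e^{-\eps\|n-\zeta\|}d\zeta$. By \eqref{eq:potter}, $\sum_nL(n)e^{-\eps\|n-\zeta\|}\le K_\eps L(\zeta)$.
\end{proof}

\section{Breiman's Theorem on cones and on polyhedral sets}\label{sec:Br}

We begin with the result to be improved. For $a\in\R_+^{q\times d}$ let
\[
\tau^{(k,i)}(a)=\sup_{z\in\E_d^{(i)}}\frac{(az)^{(k)}}{z^{(i)}},\qquad i_k(a)=\max\{i:\tau^{(k,i)}(a)<\infty\}.
\]

\begin{theorem}[{\citet[Theorem 3.7(b)]{DFK}}]\label{thm:old}
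Let $A\in\R_+^{q\times d}$ be independent of $Z$ and have no zero row. For every $j\in[d]$, assume that $Z\in\MRV(\alpha_j,\mu_j,\E_d^{(j)})$, that $\mu_j$ charges each $j$-dimensional open co-ordinate face, and that $\bE[\tau^{(k,j)}(A)^{\alpha_j+\delta};\,i_k(A)=j]<\infty$ for some $\delta>0$. Assume also that each scaling function is of larger order than the next. Then, with $i=\operatorname{ess\,inf}i_k(A)$,
\begin{equation}\label{eq:dfk}
\frac{\P(AZ\in t\,\cdot)}{\P(Z^{(i)}>t)}\to\bE[\mu_i(A^{-1}(\cdot))]\quad\text{in }\M(\E_q^{(k)}),
\end{equation}
and the limit is not the zero measure.
\end{theorem}

\subsection{Weaker and exact conditions on cones}

The conditioning argument of \citet{JD} and \citet{DFK} works in the following generality.

\begin{proposition}\label{prop:cones}
Let $Z\in\MRV(\alpha,\mu,\R_+^d\setminus F_0)$, let $F\subset\R^q$ be a closed cone, and let $A\in\R^{q\times d}$ be independent of $Z$ with $AF_0\subset F$ a.s. Then $\tau(A):=\sup_{z\notin F_0}d(Az,F)/d(z,F_0)\le\|A\|$. If $\bE[\tau(A)^{\alpha+\delta}]<\infty$ for some $\delta>0$, then
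\[
\frac{\P(AZ\in t\,\cdot)}{\P(d(Z,F_0)>t)}\to\bE[\mu(A^{-1}(\cdot))]\quad\text{in }\M(\R^q\setminus F).
\]
The limit is non-zero if and only if $\P(A(\operatorname{supp}\mu)\not\subset F)>0$.
\end{proposition}

\begin{proof}
Suppose $aF_0\subset F$. For $z'\in F_0$ we have $d(az,F)\le\|a\|\|z-z'\|$, so $\tau(a)\le\|a\|$. Let $\phi$ be continuous with $0\le\phi\le1\{d(\cdot,F)>r\}$, where $r>0$. Then $\phi(az)\le1\{\tau(a)d(z,F_0)>r\}$. Thus $\bE[\phi(aZ/t)]/\P(d(Z,F_0)>t)$ converges to $\int\phi(az)\mu(dz)$. By Potter's bounds it is at most $K(1+\tau(a)^{\alpha+\delta})$ for $t\ge t_0$, with $K$ and $t_0$ independent of $a$. Dominated convergence gives the limit. The last claim holds because $a^{-1}(\R^q\setminus F)$ is open.
\end{proof}

Take $F_0=\R_+^d\setminus\E_d^{(i)}$ and $F=\R_+^q\setminus\E_q^{(k)}$. Since $\alpha_j$ and $\tau^{(k,j)}$ increase with $j$, we recover Theorem~\ref{thm:old} from regular variation on one cone and one moment.

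To obtain an exact condition, we assume that for some $\theta_1,\dots,\theta_d>0$,
\begin{equation}\label{eq:surv}
\P(Z\ge z)\asymp\prod_{r=1}^d(1\vee z^{(r)})^{-\theta_r},\qquad z\in\R_+^d .
\end{equation}
Independent components with $\P(Z_j>t)\asymp t^{-\alpha}$ have $\theta_r=\alpha$. Example~\ref{ex:class}(iii) has $\theta=(\alpha,\alpha,2\alpha)$.

For $a\in\R_+^{q\times d}$, choose $k$ rows and, in each chosen row $l$, a column $\pi(l)$ with $a_{l\pi(l)}>0$. Put $z_j=\max\{1/a_{lj}:\pi(l)=j\}$, with $\max\emptyset=0$. Let $\mathcal Z(a)$ be the finite set of vectors $z$ obtained in this way.

\begin{theorem}\label{thm:iff}
Let $Z\in\MRV(\alpha_i,\mu_i,\E_d^{(i)})$ satisfy \eqref{eq:surv}. Let $A\in\R_+^{q\times d}$ be independent of $Z$ with $i_k(A)\ge i$ a.s. Put $w(z)=\prod_{r\le i}(z^{(r)})^{-\theta_r}$. Then \eqref{eq:dfk} holds if and only if both of the following hold:
\begin{enumerate}[(i)]
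\item $\bE\sum_{z\in\mathcal Z(A)}w(z)1\{z^{(i+1)}=0\}<\infty$;
\item $G(\eps):=\bE\sum_{z\in\mathcal Z(A)}w(z)1\{0<z^{(i+1)}\le2\eps,\ z^{(i)}\ge\eps\}\to0$ as $\eps\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:surv}, $\alpha_i=\theta_1+\dots+\theta_i$ and $\P(Z^{(i)}>t)\asymp t^{-\alpha_i}$. Put $Y_t(a)=\P((aZ)^{(k)}>t)/\P(Z^{(i)}>t)$. By homogeneity, level sets are continuity sets, so $Y_t(A)\to\mu_i\{z:(Az)^{(k)}>1\}$ a.s. If \eqref{eq:dfk} holds, this convergence holds in $L^1$ by Scheff\'e's lemma. Conversely, $L^1$ convergence supplies the domination needed in the proof of Proposition~\ref{prop:cones}, and so implies \eqref{eq:dfk}.

Next,
\[
\bigcup_{z\in\mathcal Z(a)}\{Z\ge2tz\}\subset\{(aZ)^{(k)}>t\}\subset\bigcup_{z\in\mathcal Z(a)}\{Z\ge tz/d\}.
\]
Each $z\in\mathcal Z(A)$ has $(Az)^{(k)}\ge1$, hence $z^{(i)}>0$. So for $t\ge1$, with deterministic constants,
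\[
Y_t(A)\asymp\sum_{z\in\mathcal Z(A)}\Phi_t(z),\qquad
\Phi_t(z)=w(z)\prod_{r\le i}(1\wedge tz^{(r)})^{\theta_r}\prod_{r>i}(1\vee tz^{(r)})^{-\theta_r}.
\]
The terms with $z^{(i+1)}=0$ increase to $w(z)$, and the others tend to zero. By uniform integrability, $Y_t(A)$ converges in $L^1$ if and only if the sum does. This happens if and only if (i) holds and $H(t):=\bE\sum_z\Phi_t(z)1\{z^{(i+1)}>0\}\to0$.

Clearly $H(t)\ge cG(1/t)$. For the reverse bound, let $z^{(i+1)}>0$ and take the integer $n$ nearest to zero with $z^{(i+1)}/2\le2^n/t\le z^{(i)}$. If $n<0$ then $tz^{(i)}<2^{n+1}$, and if $n>0$ then $tz^{(i+1)}>2^n$. Hence $\Phi_t(z)\le K2^{-c|n|}w(z)$, and
\[
H(t)\le K\sum_{n\in\mathbb Z}2^{-c|n|}G(2^n/t).
\]
Since $G(\eps)\le K\eps^{-\alpha_i}$, condition (ii) makes $G$ bounded, and then $H(t)\to0$.
\end{proof}

\begin{remark}
Both conditions hold if $\bE\sum_zw(z)<\infty$. For independent components it therefore suffices that $\sup_z(Az)^{(k)}/(z^{(1)}\cdots z^{(i)})^{1/i}$ has a moment of order $i\alpha$. A geometric mean thus replaces $z^{(i)}$ in $\tau^{(k,i)}$. For $A=\operatorname{diag}(A_1,A_2)$ and $k=i=2$, the exact condition is $\bE[(A_1A_2)^\alpha]<\infty$, whereas Theorem~\ref{thm:old} asks for $\bE[(A_1\vee A_2)^{2\alpha+\delta}]<\infty$.
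\end{remark}

\subsection{Uniform estimates for polyhedra}\label{sec:poly}

From now on $Z$ is locally regularly varying. Call $B\subset\R_+^d$ \emph{admissible} if it is a closed convex polyhedron with interior points and $0\notin B$. Call $S$ \emph{feasible} if it is the support of a point of $B$. In that case we identify $B_S=\{x:(x,0)\in B\}$ with a face of $B$, and $\ri B_S\subset(0,\infty)^S$. Put $p_S=\dim B_S$ and
\begin{equation}\label{eq:beta}
\beta(B)=\min_{S\text{ feasible}}(\alpha_S+|S|-p_S).
\end{equation}
The minimizers are called \emph{optimal}. Let $\fC(B)$ be the family of all chains of optimal sets, and $\mathcal M(B)$ the family of inclusion-minimal optimal sets.

Let $\mathcal T_S$ be the tangent cone of $B$ at any point of $\ri B_S$, and let $H_S\subset\R^S$ be the linear space orthogonal to $B_S$. Define
\[
\mathcal V_S(y)=\{v\in H_S:(v,y)\in\mathcal T_S\},\qquad V_S(y)=\operatorname{vol}_{H_S}\mathcal V_S(y).
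\]
Since $\mathcal V_S(0)=\{0\}$, compactness gives $\|v\|\le K_B\|y\|$ for $v\in\mathcal V_S(y)$. The function $V_S$ is homogeneous of degree $|S|-p_S$ and is positive on a set of positive measure. Our approximation to $\P(Z\in tB)$ is
\begin{equation}\label{eq:Psi}
\Psi_t(B)=\sum_{S\in\mathcal M(B)}t^{p_S}I_S\int_{[0,t]^T}V_S(y)f(t\one,y)\,dy,\qquad I_S=\int_{\ri B_S}h_S .
\end{equation}
For independent components, the integral over $y$ equals $\bE[V_S(Z_T);\|Z_T\|\le t]\prod_{j\in S}f_j(t)$.

For compact $D\subset\ri B_S$, let the \emph{tube} $\cU_S(D,\eps)$ consist of those $z\in B$ for which $\|z_T\|\le\eps$ and the orthogonal projection of $z_S$ on the affine hull of $B_S$ lies in $D$. The defining inequalities of $B$ that are not equalities on $B_S$ are strict on $D$. Hence, for small $\eps$,
\begin{equation}\label{eq:tube}
\cU_S(D,\eps)=\{(x+v,y):x\in D,\ y\in[0,\eps]^T,\ v\in\mathcal V_S(y)\}.
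\end{equation}

Two quantities control the dependence on $B$. The first is defined for every Borel set and every $b>0$:
\[
\tau_b(B)=\sup_{t\ge1}\ \sup_{n\in\N_0^d}\ t\,\nu(tB\cap Q_n)^{1/b}.
\]
It depends on $Z$ only through the indices $\alpha_S$. The second is the condition number $\kappa(B)$. This is the least $\kappa\ge2$ such that all non-zero co-ordinates of the vertices and of the unit extreme directions of $B$ lie in $[1/\kappa,\kappa]$.

Fix an admissible $B$ and $0<b\le\beta(B)$, and write $\kappa=\kappa(B)$. \emph{Up to the end of Lemma~\ref{lem:unif}, constants depend only on the law of $Z$, on $b$, on any displayed subscript, and on a bound for the number of inequalities defining $B$.} Since $\kappa\ge2$, constant factors can be absorbed into powers $\kappa^K$.

\paragraph{Cells.} The closure $\widehat B$ of $\{(t,z):t>0,\ z\in tB\}$ is a pointed polyhedral cone. Its generators are $(1,v)$ for the vertices $v$ of $B$, and $(0,v)$ for the unit extreme directions. For each non-zero face $F$ of $\widehat B$, add the generators lying in $F$, and rescale the first co-ordinate to $1$ if it is positive. This gives a point $(1,x_F)$ or $(0,x_F)$ of $\ri F$. The non-zero co-ordinates of $x_F$ lie in $[1/\bar\kappa,\bar\kappa]$, where $\bar\kappa=K\kappa$.

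Along a complete flag of faces $F_0\subset\dots\subset F_d=\widehat B$, with $\dim F_r=r+1$, these points span a simplicial cone. These cones form the barycentric subdivision of $\widehat B$. We call their sections at height $t$ \emph{cells}. There are at most $K$ cells, and they partition $tB$ up to null sets.

Fix a flag. Write $x_r=x_{F_r}$, and let $S_r$ be the support of $x_r$, so that $\emptyset\ne S_0\subset\dots\subset S_d=[d]$. Let $r(j)$ be the first index with $j\in S_r$, and $s$ the first index with $F_s\not\subset\{t=0\}$. The cell is parametrized by
\begin{equation}\label{eq:cell}
z=\sum_{r=0}^d(U_r-U_{r+1})x_r,\qquad U_r=e^{\sigma_r+\dots+\sigma_d},\quad U_{d+1}=1,
\end{equation}
where $\sigma\in\R_+^{d+1}$ and $\sum_{r\ge s}\sigma_r=\lambda$. Let $d\sigma$ be Lebesgue measure in all variables but one $\sigma_r$ with $r\ge s$; the choice does not matter. The point $z$ is an affine function of $(U_r)_{r\ne s}$. Therefore $dz=J\prod_{r\ne s}U_r\,d\sigma$, where $0<J\le\kappa^K$ does not depend on $t$. Thus
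\[
\nu(dz)=(1+t)^{-b}W(\sigma)\,d\sigma,\qquad W(\sigma)=J\,U_s^b\,e^{-\Gamma(\xi(z))}\prod_{r\ne s}U_r .
\]
Finally, put $\xi_\sigma=\sum_r\sigma_r\one_{S_r}$ and
\[
\chi_r=\begin{cases}\gamma_{S_r}-r-1,&r<s,\\ \gamma_{S_r}-r-b,&r\ge s,\end{cases}\qquad R=\{r:\chi_r=0\},\qquad|\sigma|_*=\sum_{r\notin R}\sigma_r .
\]

\begin{lemma}\label{lem:cell}
\begin{enumerate}[(a)]
\item $\|\xi(z)-\xi_\sigma\|\le\log\bar\kappa$, and $W(\sigma)$ is within a factor $\kappa^K$ of $Je^{-\sum\chi_r\sigma_r}$.
\item $\chi_r\ge c$ for $r\notin R$. Moreover, $r\in R$ if and only if $b=\beta(B)$, the set $S_r$ is optimal, and $F_r$ is the closed cone over $B_{S_r}$.
\item If $\rho\in R$ and $\sigma_\rho\ge\log(2\bar\kappa^2)$, then increasing $\sigma_\rho$ by any amount changes $W$ by at most a factor $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:cell}, $(1+z_j)/U_{r(j)}\in[1/\bar\kappa,\bar\kappa]$, and $\log U_{r(j)}$ is the $j$-th co-ordinate of $\xi_\sigma$. Also $\Gamma(\xi_\sigma)=\sum\gamma_{S_r}\sigma_r$ and $\sum_{r\ne s}\log U_r=\sum_{r<s}(r+1)\sigma_r+\sum_{r\ge s}r\sigma_r$. Now use that $\Gamma$ is Lipschitz.

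(b) If $r<s$, then $F_r\subset\{0\}\times\R^{S_r}$, so $r+1\le|S_r|$ and $\chi_r\ge\alpha_{S_r}>0$. If $r\ge s$, then $S_r$ is feasible and $F_r$ is the closed cone over an $r$-dimensional face contained in $B_{S_r}$. Hence $\chi_r\ge\gamma_{S_r}-p_{S_r}-b\ge0$, with equality exactly as stated. The numbers $\chi_r$ lie in a finite set that does not depend on $B$.

(c) For $j\in S_\rho$ write $1+z_j=X_j+Y_j$, where
\[
X_j=\sum_{r<\rho}(U_r-U_{r+1})x_{rj}+U_\rho x_{\rho j}\ge U_\rho/\bar\kappa\ge2\bar\kappa U_{\rho+1},\qquad|Y_j|\le\bar\kappa U_{\rho+1}.
\]
For $j\notin S_\rho$ we have $1+z_j\le\bar\kappa U_{\rho+1}$. So the co-ordinates in $S_\rho$ are the largest ones, and $\Gamma(\xi(z)+h\one_{S_\rho})=\Gamma(\xi(z))+h\gamma_{S_\rho}$ for $h\ge0$.

Adding $h$ to $\sigma_\rho$ multiplies each $X_j$ by $e^h$. It leaves $Y_j$ and the co-ordinates outside $S_\rho$ unchanged. It therefore adds $h\one_{S_\rho}$ to $\xi(z)$, up to an error of norm at most $\log3$. So $\log W$ changes by $h(b+\rho-\gamma_{S_\rho})=0$, up to an error of at most $K$.
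\end{proof}

If $R\ne\emptyset$, then $\cS=(S_r)_{r\in R}$ belongs to $\fC(B)$. Put $\rho=\min R$. Obtain $\tilde\sigma$ from $\sigma$ by adding $\sum_{r\ge s,\,r\notin R}\sigma_r$ to $\sigma_\rho$ and setting all co-ordinates outside $R$ to zero. Then
\begin{equation}\label{eq:proj}
\xi_{\tilde\sigma}\in\lambda\Delta_\cS,\qquad\|\xi_\sigma-\xi_{\tilde\sigma}\|\le|\sigma|_* .
\end{equation}
If $R=\emptyset$, then both $\|\xi_\sigma\|$ and $\lambda$ are at most $|\sigma|_*$.

The point of the next lemma is that $\kappa$ enters the upper bounds with an arbitrarily small power.

\begin{lemma}\label{lem:unif}
Let $\fC$ be a non-empty family of chains, containing $\fC(B)$ if $b=\beta(B)$. Write $\tau=\tau_b(B)$. Then $0<\tau\le\kappa^K$, and the following hold.
\begin{enumerate}[(a)]
\item $\P(Z\in tB)\le K_\delta\,\tau^b\kappa^\delta\,t^{-b}\ell_\fC(\lambda)$ for all $t\ge1$ and $\delta>0$.
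\item If $b=\beta(B)$, the same bound holds for $\Psi_t(B)$, even with $g$ in place of $f$ in \eqref{eq:Psi}. In particular, $I_S<\infty$ for $S\in\mathcal M(B)$.
\item There is $t_*\in[1,\kappa^K]$ with $t_*^b\,\nu(t_*B\cap[0,\kappa^K]^d)\ge c\,\tau^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At $t=1$, the part of a cell with $\sigma\in[0,1]^{d+1}$ has volume at least $cJ$ and lies in $[0,\kappa^K]^d$. It meets at most $\kappa^K$ boxes $Q_n$, and on it the density of $\nu$ is at least $\kappa^{-K}$. Hence
\begin{equation}\label{eq:J}
J\le\kappa^K\tau^b .
\end{equation}

If $z\in Q_n$, then $\|\xi_\sigma-n\|\le1+\log\bar\kappa$. The vectors $\one_{S_r}$, $r\in R$, are linearly independent. So once the co-ordinates of $\sigma$ outside $R$ are fixed, those in $R$ are confined to intervals of length $K\log\kappa$. Lemma~\ref{lem:cell}(a,b) now gives, for $M\ge0$,
\begin{equation}\label{eq:star}
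\int1\{z\in Q_n,\ |\sigma|_*\ge M\}\,W(\sigma)\,d\sigma\le\kappa^KJe^{-cM}.
\end{equation}
Taking $M=0$ shows that $\tau\le\kappa^K$.

By \eqref{eq:proj} and the sentence after it, $d(\xi_\sigma,\lambda\Delta_\fC)\le|\sigma|_*$. Thus $z\in Q_n$ forces $|\sigma|_*\ge d(n,\lambda\Delta_\fC)-1-\log\bar\kappa$. Summing \eqref{eq:star} over the cells and using \eqref{eq:J}, we get
\[
t^b\nu(tB\cap Q_n)\le\kappa^K\tau^be^{-c\,d(n,\lambda\Delta_\fC)}.
\]
The left side is also at most $\tau^b$, by definition. A weighted geometric mean of the two bounds yields
\begin{equation}\label{eq:key}
t^b\nu(tB\cap Q_n)\le\tau^b\kappa^\delta e^{-c_\delta d(n,\lambda\Delta_\fC)}.
\end{equation}
Multiply by $L(n)$, sum over $n$, and apply (D1) and Lemma~\ref{lem:chain}(c).

(b) We may take $\fC=\fC(B)$. Fix $S\in\mathcal M(B)$. If $\min_jx_j\ge\|y\|$, the definition of $\Gamma$ gives
\[
e^{-\Gamma(\xi(x,y))}=e^{-\Gamma(\xi(x,0))}\omega(y),\qquad\omega(y)=\exp\Big(-\int_0^\infty(\gamma_{S\cup\{j\in T:\xi_j(y)>u\}}-\gamma_S)\,du\Big).
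\]
The limit $h^0(x)=\lim_{u\to\infty}u^{\gamma_S}e^{-\Gamma(\xi(ux,0))}$ exists on $(0,\infty)^S$. Taking $y=z_0\one$ in (D1) and (D2) shows that $h_S\le Kh^0$.

Fix $t\ge1$, a compact set $D\subset\ri B_S$, and $n'\in\N_0^T$ with $\|n'\|\le\lambda$. Let $Q'\subset\R_+^T$ be the box with index $n'$. By \eqref{eq:tube}, the set
\[
E_u=\{(ux+v,y):x\in D,\ y\in Q',\ v\in\mathcal V_S(y)\}
\]
lies in $uB$ for large $u$. Fatou's lemma gives $\liminf_uu^b\nu(E_u)\ge\int_Dh^0\int_{Q'}V_S\,\omega$.

Put $\lambda_u=\log(1+u)$. The boxes meeting $E_u$ have indices $n=(n'',n')$ with $n''-\lambda_u\one$ bounded as $u\to\infty$. Let $\zeta$ be a point of $\lambda_u\Delta_\fC$ nearest to such an $n$. A simplex $\Delta_\cS$ with $S\notin\cS$ has positive distance from $\one_S$. So for large $u$, the point $\zeta$ comes from a chain containing $S$, and this chain starts with $S$ by minimality. Hence $\zeta_S=\lambda_u\one$. Moreover, $\zeta\wedge\lambda\one\in\lambda\Delta_\fC$, and this point is within $\|n'-\zeta_T\|$ of $(\lambda\one,n')$. Therefore
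\[
2d(n,\lambda_u\Delta_\fC)\ge\|n''-\lambda_u\one\|+d((\lambda\one,n'),\lambda\Delta_\fC).
\]
Apply \eqref{eq:key} at $u$ and sum over $n''$. Letting $u\to\infty$ and then $D\uparrow\ri B_S$, we obtain
\[
I_S\int_{Q'}V_S\,\omega\le K_\delta\tau^b\kappa^\delta e^{-c_\delta d((\lambda\one,n'),\lambda\Delta_\fC)} .
\]
For $y\in Q'\cap[0,t]^T$ we have $t^{p_S}g(t\one,y)\le Kt^{-b}\omega(y)L(\lfloor\lambda\rfloor\one,n')$. Summing over $n'$ and using Lemma~\ref{lem:chain}(c) proves (b).

(c) Choose $t$ and $n$ with $t^b\nu(tB\cap Q_n)\ge\tau^b/2$. For some cell, $\int1\{z\in Q_n\}W\,d\sigma\ge c\tau^b$. By \eqref{eq:J} and \eqref{eq:star}, at least half of this integral comes from $E=\{\sigma:z\in Q_n,\ |\sigma|_*\le K\log\kappa\}$, if $K$ is large. On $E$, every co-ordinate ranges within an interval of length $K\log\kappa$.

For each $r\in R$ with $\inf_E\sigma_r>\log(2\bar\kappa^2)$, translate $E$ along the $r$-th axis until equality holds. By Lemma~\ref{lem:cell}(c), the integral of $W$ changes by at most a factor $K$. The translated set lies in $[0,K\log\kappa]^{d+1}$, and on it $\sum_{r\ge s}\sigma_r$ is a constant $\log(1+t_*)\ge\log2$. It therefore parametrizes a subset of $t_*B\cap[0,\kappa^K]^d$.
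\end{proof}

\begin{proposition}\label{prop:det}
Let $B$ be admissible, $\beta=\beta(B)$ and $\psi(t)=t^{-\beta}\ell_{\fC(B)}(\lambda)$. Then
\[
\P(Z\in tB)\sim\Psi_t(B)\asymp\psi(t),\qquad t\to\infty,
\]
and this probability belongs to $\RV_{-\beta}$. In the Pareto-type case, $\P(Z\in tB)/\psi(t)$ converges.
\end{proposition}

\begin{proof}
Take $b=\beta$. Constants may now depend on $B$. The upper bounds are in Lemma~\ref{lem:unif}.

\emph{Step 1: the lower bound.} Given $\cS\in\fC(B)$, choose a flag through the faces $B_S$, $S\in\cS$, and let $R'\subset R$ be their indices. Consider $\sigma=\sigma'+\sigma''$, where $\sigma'_r=M$ on $R'$, $\sigma'_r\in[M,M+1]$ off $R'$, and $\sigma''\ge0$ vanishes off $R'$. For a large fixed $M$ we have $z\ge z_0\one$, so $f(z)\,dz\ge ct^{-\beta}L(\xi_{\sigma''})\,d\sigma$. Since $\sum\sigma''_r=\lambda-O(1)$, Lemma~\ref{lem:chain}(a) gives $\P(Z\in tB)\ge ct^{-\beta}\ell_\cS(\lambda)$ for large $t$.

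\emph{Step 2: concentration on tubes.} We claim that for each $\eta>0$ there are compact sets $D_S\subset\ri B_S$, $S\in\mathcal M(B)$, such that
\begin{equation}\label{eq:conc}
\limsup_{t\to\infty}\frac1{\psi(t)}\int_{tB\setminus\bigcup_St\,\cU_S(D_S,\eps)}g\le\eta\qquad\text{for every }\eps>0 .
\end{equation}
A cell with $R=\emptyset$ has $|\sigma|_*\ge\lambda$. By Lemma~\ref{lem:cell} and \eqref{eq:potter}, it contributes $O(t^{-\beta-c})=o(\psi)$. On any other cell, the same results and \eqref{eq:proj} give
\[
g(z)\,dz\le Kt^{-\beta}e^{-c|\sigma|_*}L(\xi_{\tilde\sigma})\,d\sigma .
\]
Integrating over the variables other than $\sigma_\rho$ shows that the cell contributes $O(t^{-\beta}\ell_\cS(\lambda))$. By Lemma~\ref{lem:chain}(b), this is $o(\psi)$ unless $S:=S_\rho\in\mathcal M(B)$. In the same way, the part with $|\sigma|_*>M$ contributes at most $Ke^{-cM}\psi$. The part with $|\sigma|_*\le M$ and $\sigma_\rho\le M'$ contributes $o(\psi)$.

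On the remaining part, consider
\[
x'=t^{-1}\Big(\sum_{r<\rho}(U_r-U_{r+1})x_r+(U_\rho-1)x_\rho\Big)\in B_S .
\]
Its coefficients are at most $2e^M$. For large $t$, the coefficient of $x_\rho\in\ri B_S$ is at least $e^{-M}/2$. So $x'$ stays in a compact subset of $\ri B_S$ that depends only on $M$. Let $D_S$ be a compact neighbourhood in $\ri B_S$ of these subsets, taken over all cells. We have
\[
\|z/t-x'\|\le\bar\kappa U_{\rho+1}/t\le2\bar\kappa e^{-M'},
\]
so $z/t\in\cU_S(D_S,\eps)$ when $M'$ is large. Choosing first $M$ and then $M'$ proves \eqref{eq:conc}.

\emph{Step 3: the truncation level does not matter.} For $S\in\mathcal M(B)$ and $0<u_1<u_2$ we claim that
\begin{equation}\label{eq:shell}
t^{p_S}\int_{u_1t<\|y\|\le u_2t}V_S(y)g(t\one,y)\,dy=o(\psi(t)).
\end{equation}
A fixed dilation of $y$ changes the integrand by a bounded factor, so we may assume that $u_2$ is small. Fix a compact $D\subset\ri B_S$ of positive volume. By \eqref{eq:tube}, the left side is comparable to $\int_{tE}g$, where $E=\cU_S(D,u_2)\setminus\cU_S(D,u_1)$. On $E$, the co-ordinates in $S$ and the norm $\|z_T\|$ are bounded below. No other member of $\mathcal M(B)$ contains $S$. Hence $E$ misses all the tubes in \eqref{eq:conc} when $\eps$ is small. As $\eta$ is arbitrary, \eqref{eq:shell} follows.

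\emph{Step 4: evaluation.} For small $\eps$ the tubes in \eqref{eq:conc} are disjoint, because $\mathcal M(B)$ is an antichain. Let $x\in D_S$, $\|y\|\le\eps t$, $v\in\mathcal V_S(y)$ and $t\ge1/\eps$. Then $\|v\|\le K\eps t$, so (D1), (D2) and the continuity of $h_S$ give
\[
|f(tx+v,y)-h_S(x)f(t\one,y)|\le\eta_\eps\,g(t\one,y),\qquad\text{where }\eta_\eps\to0\text{ as }\eps\to0 .
\]
By \eqref{eq:tube}, \eqref{eq:shell} and Lemma~\ref{lem:unif}(b),
\[
\P(Z\in t\,\cU_S(D_S,\eps))=t^{p_S}\int_{D_S}h_S\int_{[0,t]^T}V_S(y)f(t\one,y)\,dy+O(\eta_\eps\psi)+o(\psi).
\]
Let $t\to\infty$, then $\eps\to0$, then $D_S\uparrow\ri B_S$. Since $I_S<\infty$, \eqref{eq:conc} yields $\P(Z\in tB)=\Psi_t(B)+o(\psi)$.

Now fix $u>0$. By \eqref{eq:shell}, we may restrict the integrals in both $\Psi_{ut}$ and $\Psi_t$ to $\|y\|\le\eps t$. Then (D2) with $x=u\one$ gives $\Psi_{ut}=u^{-\beta}\Psi_t+o(\psi)$. With Step 1, this proves regular variation.

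\emph{Step 5: the Pareto-type case.} Let $m+1$ be the largest number of sets in a chain of $\fC(B)$. Cells with $|R|\le m$ are negligible. On a cell with $|R|=m+1$,
\[
(1+t)^\beta f(z)\,dz=Je^{-\sum\chi_r\sigma_r}\prod_jU_{r(j)}^{\alpha_j+1}f_j(z_j)\,d\sigma,
\]
and the product is bounded. Let all $\sigma_r$, $r\in R$, tend to infinity while the other variables stay fixed. If $r(j)>\max R$, the $j$-th factor is constant. Otherwise $z_j\to\infty$, and $z_j/U_{r(j)}$, which is a polynomial in the $e^{-\sigma_r}$, has a positive limit. So the product converges.

The variables in $R$ range over a simplex whose volume is at most $\lambda^m/m!$ and is equivalent to it. They are all large outside a vanishing fraction of this simplex. Dominated convergence in the other variables finishes the proof.
\end{proof}

\subsection{Main Result}

A set $C\subset\R^q$ is \emph{polyhedral} if it is a finite union of finite intersections of open or closed half-spaces. Assume that $C$ is bounded away from $0$, and partition it into finitely many convex polyhedral sets $C_l$. For $a\in\R^{q\times d}$, let $\mathcal B(a)$ consist of the closures of those sets $a^{-1}(C_l)$ that have interior points. These closures are admissible and are defined by a bounded number of inequalities. Since $Z$ has a density,
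\[
\P(aZ\in tC)=\sum_{B\in\mathcal B(a)}\P(Z\in tB).
\]
If $\mathcal B(A)$ is a.s.\ empty, then $\P(AZ\in tC)\equiv0$. We exclude this case.

The number \eqref{eq:beta} has finitely many possible values. Let $\beta$ be the least value taken with positive probability on $\mathcal B(A)$. Let $\fC$ consist of the chains which, with positive probability, belong to $\fC(B)$ for some $B\in\mathcal B(A)$ with $\beta(B)=\beta$. Let $m+1$ be the largest number of sets in such a chain. Finally, put
\[
\Psi_t(a)=\sum_{B\in\mathcal B(a):\,\beta(B)=\beta}\Psi_t(B),\qquad\tau_b(a)=\tau_b(a^{-1}(C)),\qquad\kappa(a)=\max_{B\in\mathcal B(a)}\kappa(B),
\]
with $\kappa(a)=2$ if $\mathcal B(a)$ is empty.

\begin{theorem}\label{thm:main}
Let $Z$ be locally regularly varying, let $A\in\R^{q\times d}$ be a random matrix independent of $Z$, and let $C$ be as above.
\begin{enumerate}[(a)]
\item Suppose that $\bE[\tau_\beta(A)^\beta\kappa(A)^\delta]<\infty$ for some $\delta>0$. Then
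\[
\P(AZ\in tC)\sim\bE[\Psi_t(A)]\asymp t^{-\beta}\ell_\fC(\log(1+t)),\qquad t\to\infty,
\]
and this probability belongs to $\RV_{-\beta}$. If $L\equiv1$, its order is $t^{-\beta}(\log t)^m$. In the Pareto-type case, $c(A)=\lim_tt^\beta(\log t)^{-m}\Psi_t(A)$ exists a.s., $0<\bE[c(A)]<\infty$, and
\[
\P(AZ\in tC)\sim\bE[c(A)]\,t^{-\beta}(\log t)^m .
\]
\item Conversely, suppose that (D1) holds with $z_0=0$ and that $\P(AZ\in tC)\le t^{-\beta+o(1)}$. Then $\bE[\tau_\beta(A)^\beta\kappa(A)^{-\delta}]<\infty$ for every $\delta>0$.
\item If (D1) holds with $z_0=0$, then for every law of $A$, and even for every Borel set $C$,
\[
\limsup_{t\to\infty}\frac{\log\P(AZ\in tC)}{\log t}=-\sup\{b>0:\bE[\tau_b(A)^b]<\infty\},\qquad\sup\emptyset=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $p_a(t)=\P(aZ\in tC)$, so that $\P(AZ\in tC)=\bE[p_A(t)]$.

(a) Put $\psi(t)=t^{-\beta}\ell_\fC(\lambda)$, which belongs to $\RV_{-\beta}$. By Lemma~\ref{lem:unif}(a,b) with $b=\beta$, almost surely
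\[
p_A(t)+\Psi_t(A)\le K_\delta\,\tau_\beta(A)^\beta\kappa(A)^\delta\psi(t),\qquad t\ge1 .
\]
By Proposition~\ref{prop:det}, the polyhedra with $\beta(B)>\beta$ contribute $o(\psi)$ to $p_A$. It also shows that $p_A(t)-\Psi_t(A)$ and $p_A(ut)-u^{-\beta}p_A(t)$ are a.s.\ $o(\psi(t))$, for each $u>0$. By dominated convergence, so are their expectations.

For $\cS\in\fC$, the lower limit of $p_A(t)/(t^{-\beta}\ell_\cS(\lambda))$ is positive with positive probability. Fatou's lemma therefore gives $\bE[p_A(t)]\ge c\psi(t)$ for large $t$. This proves the first two assertions. If $L\equiv1$, then $\ell_\fC$ is a polynomial of degree $m$. The last assertion follows from the Pareto-type case of Proposition~\ref{prop:det} and the same domination.

(b) Fix $\eps>0$ and $B\in\mathcal B(A)$. Take $t_*$ from Lemma~\ref{lem:unif}(c) with $b=\beta$, and choose the integer $j\ge0$ with $2^j\in[t_*,2t_*)$. Dilation by a factor in $[1,2]$ changes $\nu$ by a bounded factor. On $[0,2\kappa^K]^d$ we have $L(\xi(z))\ge c_\eps\kappa^{-\eps}$ by \eqref{eq:potter}. Since $f\ge cg$ everywhere and $2^j\le2\kappa^K$,
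\[
2^{j(\beta-\eps)}\P(Z\in2^jB)\ge c_\eps\,\tau_\beta(B)^\beta\kappa(B)^{-K\eps},
\]
where $K$ does not depend on $\eps$. Also $\tau_\beta(A)^\beta\le\sum_{B\in\mathcal B(A)}\tau_\beta(B)^\beta$. Hence
\[
c_\eps\,\bE[\tau_\beta(A)^\beta\kappa(A)^{-K\eps}]\le\sum_{j\ge0}2^{j(\beta-\eps)}\P(AZ\in2^jC)<\infty .
\]

(c) Fix $b>0$. By \eqref{eq:box} and \eqref{eq:potter}, for large $M$ the boxes with $\|n\|>M\lambda$ have total probability and total $\nu$-measure $O(t^{-b})$. There are $O(\lambda^d)$ other boxes, and on them $L=t^{o(1)}$ uniformly. Rounding $t$ to a power of two as in (b), we get for all $a$, $t\ge1$ and $\eps>0$,
\[
p_a(t)\le K_\eps(1+\tau_b(a)^b)t^{-b+\eps},\qquad\tau_b(a)^b\le K_\eps\Big(1+\sum_{j\ge0}2^{j(b+\eps)}p_a(2^j)\Big).
\]
Taking expectations proves the claim.
\end{proof}

H\"older's inequality turns (a) and (b) into conditions of Breiman's form.

\begin{corollary}\label{cor:mom}
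Suppose that $\bE[\kappa(A)^\eta]<\infty$ for some $\eta>0$. If $\tau_\beta(A)$ has a finite moment of some order above $\beta$, then the conclusions of Theorem~\ref{thm:main}(a) hold. If these conclusions hold and $z_0=0$, then $\tau_\beta(A)$ has finite moments of all orders below $\beta$.
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item If $A$ takes finitely many values, all moment conditions hold, since $\tau_\beta\le\kappa^K$.
\item The assumption on $\kappa$ is mild. It holds whenever $A$ is a random $0$--$1$ matrix multiplied entrywise by an independent weight matrix having a bounded density and a moment of some positive order. Indeed, the relevant co-ordinates are ratios of polynomials in the weights, taken from a finite list. For a non-zero polynomial $p$ and $M\ge1$, the set $\{w:|p(w)|\le\eps,\ \|w\|\le M\}$ has volume at most $KM^K\eps^c$.
\item Suppose $a\ge0$, $C\subset\{x\in\R_+^q:x^{(k)}>1\}$ and $b\le\min_{|S|\ge i}\alpha_S$. A box meeting $ta^{-1}(C)$ has $e^{n^{(i)}+1}\ge t/\tau^{(k,i)}(a)$. So \eqref{eq:box} gives $\tau_b(a)\le K\tau^{(k,i)}(a)$, and our quantity is dominated by the one in Theorem~\ref{thm:old}.
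\end{enumerate}
\end{remark}

\begin{remark}\label{rem:local}
A local assumption on $Z$ cannot be avoided. Let $\alpha_S=\alpha|S|$, let $B$ be admissible, and let $x\in B$ have a support $S$ of the least possible size $i$. Then $\beta(B)\ge i\alpha$. We show that whenever this inequality is strict, the exponent $\beta(B)$ is wrong for some iid vector with a bounded density and asymptotically Pareto tails.

Choose $u>0$ and a unit cube $Q\subset uB\cap[1,\infty)^d$. By convexity, $(t-u)x+Q\subset tB$ for $t\ge u$. Let $t_n=e^{n^2}$. For all large $n$ and each $j\in S$, raise the Pareto density by $n^{-1}t_n^{-\alpha}$ on the $j$-th side of the cube $(t_n-u)x+Q$, and then normalize. The added tail is $o(t^{-\alpha})$, so the indices and limit measures on all cones $\E_d^{(j)}$ are unchanged. But now
\[
\P(Z\in t_nB)\ge cn^{-i}t_n^{-i\alpha}=t_n^{-i\alpha+o(1)}.
\]
\end{remark}

One might hope that boundedness of $A$ could replace the moment condition. The next example shows that it cannot.

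\begin{example}\label{ex:bad}
Let $Z_1,Z_2$ be iid with density $\alpha(1+z)^{-\alpha-1}$, where $\alpha>1$. Let $X=(Z_1,Z_2,(Z_1+Z_2)/(1+Y))$ with an independent $Y\in(0,1/2]$, and let $C=\{x_1\le1,\ x_2\le1,\ x_3>1\}$. Only $\{1,2\}$ is feasible, so $\beta=2\alpha$. Also $\kappa(A)=1/Y$.

On the event $\{X\in tC\}$, if the smaller risk equals $y$, the larger one ranges over a subinterval of $[t/2,t]$ of length $\min(y-tY,\,t-y)$. Integrating over $y$ gives, uniformly in $t\ge1$ and $Y$,
\[
\P(X\in tC\mid Y)\asymp t^{-\alpha-1}(1+tY)^{1-\alpha}.
\]
In particular, $\tau_\beta(A)^\beta\le KY^{1-\alpha}$. Let $\P(Y\le y)=(2y)^\rho$. For $\rho>\alpha-1$, Theorem~\ref{thm:main}(a) applies. For $0<\rho<\alpha-1$, the probability has order $t^{-\alpha-1-\rho}$, so every exponent in $(\alpha+1,2\alpha)$ occurs.

Now keep $\rho<\alpha-1$, put $y_n=2^{-2^n}$, and let $\P(Y=y_n)$ be proportional to $y_n^\rho$. Then $\bE[(1+tY)^{1-\alpha}]$ is at least $ct^{-\rho}$ at $t=1/y_n$. At $t=y_n^{-3/2}$ it is $O(t^{-4\rho/3}+t^{-(2\rho+\alpha-1)/3})$, and both of these exponents exceed $\rho$. Thus $\log\P(X\in tC)/\log t$ has no limit, although $A$ is bounded.
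\end{example}

\section{Bipartite networks}\label{sec:net}

In the network model of \citet{KKR}, the entry $A_{lj}$ is the exposure of agent $l$ to object $j$. Say that agent $l$ is in distress if $X_l>tx_l$, where $x_l>0$. The event that the distressed agents are exactly those of a given non-empty group is polyhedral. So is the event that exactly $k\ge1$ agents are in distress. Theorem~\ref{thm:main} covers all these events, and it allows short positions.

\subsection{Independent objects}

Let the objects be iid Pareto($\alpha$), and let $A$ take finitely many values. By Theorem~\ref{thm:main}, each of the above events either is null for all $t$ or has probability equivalent to $ct^{-\beta}(\log t)^m$ with $c>0$. Two nested sets can tie in \eqref{eq:beta} only if $\alpha$ is rational, so $m=0$ for irrational $\alpha$.

\begin{example}\label{ex:net}
Take the network of \citet[Section 4.2]{DFK} with unit weights,
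\[
X=(Z_1,\ Z_2,\ Z_3,\ Z_1+Z_2,\ Z_2+Z_3).
\]
Let $p(t)$ be the probability that exactly agents 4 and 5 exceed $t$. Theorem~\ref{thm:old} only gives $p(t)=o(t^{-\alpha})$. Here
\[
B=\{z\in[0,1]^3:z_1+z_2\ge1,\ z_2+z_3\ge1\}.
\]
The feasible sets and their values in \eqref{eq:beta} are as follows.
\[
\begin{array}{c|ccccc}
S&\{2\}&\{1,2\}&\{2,3\}&\{1,3\}&\{1,2,3\}\\ \hline
\alpha_S+|S|-p_S&\alpha+1&2\alpha+1&2\alpha+1&2\alpha+2&3\alpha
\end{array}
\]
We have $V_{\{2\}}(y_1,y_3)=y_1\wedge y_3$, and $Z_1\wedge Z_3$ is Pareto($2\alpha$). Hence
\[
p(t)\sim\begin{cases}
\alpha^3t^{-3\alpha}\int_B(z_1z_2z_3)^{-\alpha-1}dz,&\alpha<1/2,\\[1mm]
\frac12t^{-3/2}\log t,&\alpha=1/2,\\[1mm]
\frac{2\alpha^2}{2\alpha-1}t^{-\alpha-1},&\alpha>1/2 .
\end{cases}
\]
\end{example}

\subsection{Dependent objects}

\begin{example}
Keep the event of Example~\ref{ex:net}, but let $Z$ be as in Example~\ref{ex:class}(iii). The last entry of the table becomes $4\alpha$, so the transition moves from $\alpha=1/2$ to $\alpha=1/3$. Thus $p(t)\asymp t^{-4\alpha}$ for $\alpha<1/3$, and $p(t)\asymp t^{-4/3}\log t$ for $\alpha=1/3$.

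As $t\to\infty$, the conditional probability that $Z_1\wedge Z_3>y\ge1$, given $Z_2=t$, tends to $2y^{-3\alpha}-y^{-4\alpha}$. For $\alpha>1/3$, (D1) justifies dominated convergence in \eqref{eq:Psi}, and
\[
p(t)\sim\alpha\Big(1+\frac2{3\alpha-1}-\frac1{4\alpha-1}\Big)t^{-\alpha-1}.
\]
\end{example}

\section{Conclusion}\label{sec:con}

The tail rate of a polyhedral event depends on which risks must be large and on how many linear relations they must satisfy. Formula \eqref{eq:beta} combines these two costs. Theorem~\ref{thm:main} shows when the resulting rate survives averaging over a random matrix.

Two limitations remain. For general polyhedral sets we have not settled the case of a moment of order exactly $\beta$. Even for $q=d=1$, the answer there depends on the slowly varying factor; see \citet{DZ}. Also, Definition~\ref{def:lrv} requires the density exponent $\Gamma$ to be piecewise linear, so it does not cover correlated Gaussian copulas.

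\end{document}
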